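\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Nc{\mathcal{N}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\eps{\varepsilon}
\def\ol{\overline}
\def\ivy{\mathrm{Ivy}}
\def\diag{\mathrm{diag}}

\begin{document}

\title[Spanning trees in higher degree]{Spanning Trees in Higher Degree: Rigidity and Divergence of the Ivy Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shepelevtseva and Timorin showed that a quadratic Thurston map can be recovered from an invariant spanning tree.
We extend their theorem to all degrees.
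We then study the ivy iteration, which searches for such trees by repeated pullback.
We construct a rational map with five post-critical points for which this iteration has an infinite orbit and infinitely many cycles.
This disproves the conjecture of Bartholdi, Dudko and Pilgrim on finite attractors for trees, with the smallest possible number of post-critical points.
\end{abstract}

\maketitle

\section{Introduction}
A post-critically finite polynomial is encoded by its Hubbard tree.
No equally canonical model is known for rational maps.
Shepelevtseva and Timorin \cite{ST} proposed invariant spanning trees as a substitute in degree two.
They proved that such a tree determines the map, and they looked for these trees by iterating a pullback operation.
We consider both matters in arbitrary degree.

A \emph{Thurston map} is an orientation preserving branched covering $f:\S^2\to\S^2$ of degree $d\ge 2$ with finite post-critical set $P(f)$.
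A \emph{spanning tree} is an embedded finite tree $T$ whose vertex set $V(T)$ consists of $P(f)$ and the branch points of $T$.
It is \emph{invariant} if $f(T)\subset T$ and $f(V(T))\subset V(T)$.

Let $T$ be invariant.
Write $C(T)$ for the set of critical points on $T$, and $\ol T$ for $T$ with these points added as vertices.
The \emph{angle} from one edge of $\ol T$ to another at $c\in C(T)$ is the number of counterclockwise steps between them in the cyclic order of the edges of $f^{-1}(T)$ at $c$.
The $d$ components of $\S^2-f^{-1}(T)$ are called \emph{sheets}.
Crossing an oriented edge $e$ of $T$ from left to right induces a permutation $\mu_e$ of the sheets.
The \emph{sheet of} an oriented edge of $\ol T$ is the sheet to the left of its initial segment.

\begin{thmA}
Let $f$ and $g$ be Thurston maps with invariant spanning trees $T_f$ and $T_g$.
Let $\tau:\ol T_f\to\ol T_g$ be an isomorphism of ribbon graphs taking $V(T_f)$ onto $V(T_g)$ and $C(T_f)$ onto $C(T_g)$.
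Assume that:
\begin{enumerate}
\item $\tau\circ f=g\circ\tau$ on the vertices of $\ol T_f$;
\item $\tau$ preserves angles;
\item some bijection between the sheets of $f$ and of $g$ carries each $\mu_e$ to $\mu_{\tau(e)}$ and, for at least one oriented edge $e_0$, carries the sheet of $e_0$ to the sheet of $\tau(e_0)$.
\end{enumerate}
Then $f$ and $g$ are Thurston equivalent.
If $f$ and $g$ have the same degree and two critical points each, then $(3)$ holds as soon as $\tau$ matches their critical values.
\end{thmA}

For $d=2$, this is Theorem A of \cite{ST}.
Example \ref{ex:cheb} shows that (3) cannot be dropped in general.
The proof of Theorem A is elementary.
Most of the paper concerns the harder problem of how invariant trees are found.

\subsection{The ivy iteration}
Following \cite{ST}, we call an isotopy class rel.\ $P(f)$ of spanning trees an \emph{ivy object}.
We write $[T]\multimap[T^*]$ if $T^*$ is a spanning tree contained in $f^{-1}(T)$.
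This relation defines a directed graph $\ivy(f)$, with finitely many arrows leaving each object.
An object is \emph{periodic} if it lies on a directed cycle.
A \emph{finite attractor} is a finite set of objects in which every infinite directed path eventually stays.

The first open question of \cite{ST} asks whether the ivy graph of a quadratic rational map can contain an infinite path without repetitions.
Bartholdi, Dudko and Pilgrim \cite[Corollary B]{BDP} proved that a finite attractor exists for all non-Latt\`es rational maps, of any degree, with four post-critical points.
They conjectured the same for every post-critically finite non-Latt\`es rational map \cite[Section 1.1]{BDP}.
Our main result disproves this conjecture.

\begin{thmB}
There is a post-critically finite rational map $F$ with $|P(F)|=5$ such that:
\begin{enumerate}
\item $\ivy(F)$ contains an infinite directed path of pairwise distinct objects;
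\item $\ivy(F)$ contains infinitely many periodic objects.
\end{enumerate}
In particular, $\ivy(F)$ has no finite attractor.
\end{thmB}

A Latt\`es map has at most four post-critical points, so $F$ is not a Latt\`es map.
The number five is minimal, by \cite{BDP} and because $\ivy(f)$ is finite when $|P(f)|\le 3$.
The conjecture on $\mathsf X$-rays in \cite[Section 1.3]{BDP} implies the existence of a finite attractor for trees, so it fails as well.

The degree of $F$ is very large, and the question of \cite{ST} is not settled here in degree two.
Pilgrim's finite attractor conjecture for \emph{curves} \cite{Pil} is not settled either, since we make essential use of the freedom in choosing $T^*$.

\subsubsection*{Comparison with earlier work}
The counterpart of Theorem A for topological polynomials appears in \cite{BLMW}.
Invariant graphs for high iterates are constructed in \cite{BM,CGZ}.
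Convergence of pullback procedures on trees is proved for polynomials in \cite{BLMW} and for critically fixed maps in \cite{HP}.
Recent progress on curves is described in \cite{KP,Wu}.

We borrow from \cite{BDP} the idea of following a few large Dehn twists under pullback.
That paper also singles out subsurfaces with Latt\`es or degree one dynamics as a main difficulty in going beyond four points.
Our example exploits such a subsurface.
Latt\`es maps with extra sheets attached were used in \cite{BHI} to remove obstructions, and drawing a prescribed graph inside a fine preimage is a technique of \cite{BM}.

\subsubsection*{Outline of the construction}
Each pullback decreases the twisting of our trees about a curve $\alpha$, and increases their twisting about a curve $\beta$ by almost the same factor.
Once per cycle, the twisting about $\beta$ is copied onto a third curve $\gamma$.
While this copy lasts, the map acts on a subsurface as an affine map, and the preimages of a tree form a fine grid.
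We use the grid to build one more large twist, about a curve $\beta'$.
Finally, the pair $(\beta,\beta')$ pulls back to $(\alpha,\beta)$, and the cycle restarts.
The additional twist outweighs all losses.

\subsection*{Conventions}
From Section \ref{s:nodyn} on, a set $P$ of five marked points is fixed.
Maps, curves and trees are taken up to isotopy rel.\ $P$, and ``tree'' means ``spanning tree for $P$''.
A \emph{cover} is an orientation preserving branched self-covering of $\S^2$ that fixes $P$ pointwise and has all its critical values in $P$.
Juxtaposition of maps means composition.

\section{Proof of Theorem A}
Extend $\tau$ to an orientation preserving homeomorphism $\psi$ of the sphere; this is possible by \cite[Corollary 6.6]{BFH}.
The loops crossing a single edge of $T_g$ generate $\pi_1(\S^2-V(T_g))$.
By (3), the coverings $\psi f$ and $g$ are therefore isomorphic.
Thus $g\phi=\psi f$ for a homeomorphism $\phi$ taking the sheet of $e_0$ to the sheet of $\tau(e_0)$.

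An edge $e$ of $\ol T_f$ has no critical points inside, so $f$ maps it homeomorphically onto the arc of $T_f$ between the images of its ends.
The same holds for $g$.
By (1), both $\phi(e)$ and $\tau(e)$ are $g$-lifts of the arc $\psi f(e)$ without interior critical points.
Hence they coincide once they have the same germ at one end.

This is the case for $e_0$, because a lift of an oriented germ is determined by the sheet on its left.
Suppose that it is the case for one edge at a vertex $x$.
Then it is the case for all edges at $x$: use the local injectivity of $g$ if $x$ is not critical, and use (2) if it is.
By connectedness, $\psi^{-1}\phi$ preserves every edge of $\ol T_f$ and fixes every vertex.
By the Alexander trick, $\phi$ and $\psi$ are isotopic rel.\ $V(T_f)$.
The map $\psi$ matches the critical values, so (1) gives $\psi(P(f))=P(g)$.
Thus $f$ and $g$ are Thurston equivalent.

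Now let there be two critical points.
Then $\mu_e$ is trivial unless $e$ separates the critical values, and it is one fixed $d$-cycle for all edges oriented from the first critical value to the second.
A bijection conjugating two $d$-cycles may be prescribed at one point, which gives (3).
\qed

\begin{ex}
\label{ex:cheb}
Normalize the Chebyshev polynomial of degree $5$ so that its finite critical values are $0$ and $1$.
The preimage of $[0,1]$ is a path with five edges.
Choose the second or the third edge, and continue it by the lift of $[1,\infty]$ that comes next counterclockwise.
Identifying this arc with $T=[0,\infty]$ gives two Thurston maps that fix $T$ pointwise.
They have the same local degrees and angles on $T$.
A Thurston equivalence would induce an automorphism of the path taking its second edge to its middle edge, which is impossible.
\end{ex}

\section{No dynamics: twists, grids and lattices}
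\label{s:nodyn}

\subsection{The marked sphere}
We view $\S^2$ as the pillow $\R^2/(v\sim\pm v+2\Z^2)$, with front face $[0,1]^2$.
Set $p_3=(1,0)$, $p_4=(1,1)$, $p_5=(0,1)$.
Let $\Delta$ be a small disk about the corner $0$.
Inside $\Delta$, mark a point $p_1$ on the left side of the square and a point $p_2$ on its bottom side.
Set $P=\{p_1,\dots,p_5\}$ and $Y=\S^2-\Delta$.

Let $\alpha$, $\beta$, $\gamma$ be the curves surrounding the segments
$$
I_\alpha=[p_5,p_4],\qquad I_\beta=[p_4,p_3],\qquad I_\gamma=[p_5,p_1],
$$
and let $\eta=\partial\Delta$.
The Dehn twist about a curve $\delta$ is denoted by $t_\delta$.

An integer matrix $D$ with $\det D>0$ induces a self-map of the pillow.
We say that $\phi$ has \emph{type} $D$ if, up to isotopy, it agrees with this map outside the disks forming $D^{-1}(\Delta)$, and the disk about $0$ contains $p_1$ and $p_2$.
Inside these disks, $\phi$ may have any degree.
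Types multiply under composition.
The size of $\Delta$ is immaterial, and we collapse all these disks to points when we measure distances.

For $A\in SL_2(\Z)$, let $w_A$ be a homeomorphism of type $A$ fixing $p_1$ and $p_2$.
It is defined up to powers of $t_\eta$.
We use the same symbols for twists in $Y$ and for their types, with
$t_\alpha=\left(\begin{smallmatrix}1&-2\\0&1\end{smallmatrix}\right)$ and
$t_\beta=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.

\subsection{Pullbacks of trees}
If $\phi$ is a cover and $T$ is a tree, then $\phi^{-1}(T)$ is a connected graph containing $P$, and each of its faces maps homeomorphically onto $\S^2-T$.
For sets of trees, we write $\Ac\to_\phi\Bc$ if the $\phi$-preimage of every tree in $\Ac$ contains a tree in $\Bc$.
Then $\Ac\to_\phi\Bc\to_\psi\mathcal C$ implies $\Ac\to_{\phi\psi}\mathcal C$.

For a curve $\delta$, let $\phi^*\delta$ be the sum of the essential components of $\phi^{-1}(\delta)$, each divided by its degree over $\delta$.
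For an integer combination $v$ of disjoint curves, let $t^v$ be the corresponding product of twists.

\begin{lem}
\label{l:twist}
Fix a cover $\phi$, a multicurve $\Gamma$, a finite set of trees $\Tc$, and $C>0$.
There is a finite set of trees $\Tc'$ such that $t^v\Tc\to_\phi t^{v'}\Tc'$ whenever $v$ is supported on $\Gamma$, $v'$ is supported on $\phi^{-1}(\Gamma)$, and $\|v'-\phi^*v\|\le C$.
\end{lem}

\begin{proof}
Write $v=v_0+v_1$, where $v_0$ is divisible by $(\deg\phi)!$ and $v_1$ is bounded.
Then $t^{v_0}\phi=\phi\,t^{\phi^*v_0}$, so
$\phi^{-1}(t^vT)=t^{v'}t^{\phi^*v_0-v'}\phi^{-1}(t^{v_1}T)$.
There are finitely many possibilities for $\phi^*v_0-v'$, $v_1$ and $T$.
\end{proof}

Let $J$ be the union of the bottom, right and top sides of the square.
Call a tree \emph{standard} if, up to isotopy, it agrees with $J$ outside $\Delta$ and three small disks about $p_3$, $p_4$, $p_5$, and meets each of these four disks in a connected set.
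The standard trees form a set $\bigcup_{i\in\Z}t_\eta^i\Tc_0$ with $\Tc_0$ finite.
Let $\Sc(A)$ be the image of this set under $w_A$.

\begin{lem}
\label{l:mesh}
For every finite set of trees $\Tc$, there is $\eps>0$ with the following property.
If a cover $\phi$ has type $D$, and $A,A'\in SL_2(\Z)$ satisfy $\|A'^{-1}D^{-1}A\|\le\eps$, then
$w_At_\eta^i\Tc\to_\phi\Sc(A')$ for all $i$.
\end{lem}

\begin{proof}
Represent each $T\in\Tc$ by a piecewise linear tree transverse to $\eta$, and let $t_\eta$ be supported in $\Delta$.
The curve $\eta$ cuts $\S^2-T$ into boundedly many pieces.
The pieces in $Y$ are disks, and their lifts to $\R^2$ have bounded diameter.

Let $G=w_{A'}^{-1}\phi^{-1}(w_At_\eta^iT)$.
A face of $G$ is a union of one lift of each piece.
Each such lift either lies in a collapsed disk or is the image of a piece under the linear map $A'^{-1}D^{-1}A$.
Hence the faces of $G$ have diameter $O(\eps)$.
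It suffices to find a standard tree in $G$.

For a disk or an arc $E$, let $G_E$ be the union of $E\cap G$ with the boundaries of all faces meeting $E$.
Since each face has connected boundary, $G_E$ is connected, and it is $O(\eps)$-close to $E$.
Apply this to the four disks of radius $1/10$ about the corners and to the three segments of $J$ between them.
For small $\eps$, two of the seven resulting graphs meet exactly when the corresponding sets do.

In the graph of each segment, choose an arc that joins the graphs of the two adjacent disks and meets them only at its ends.
In the graph of each disk, choose a minimal subtree containing the marked points and the ends of these arcs.
The three arcs are disjoint and stay close to the sides of $J$, so the union is a standard tree.
\end{proof}

\subsection{A counting lemma}
The next lemma will keep a family of lattices from degenerating.
It is a variant of the Cantor set constructions of badly approximable numbers, cf.\ \cite{KTV}; the counting follows the method of \cite{Ros}.

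\begin{lem}
\label{l:count}
Let $Q$ be a power of $11$, and let $E$ consist of three multiples of $11$ that are distinct mod $Q$.
Let $Z_0$ be an integer prime to $11$, and let $1\le\omega_i\le Q^i$ for $1\le i\le I$.
There is $Z=Z_0+\sum_{i<I}e_iQ^i$, with $e_0,\dots,e_{I-1}\in E$, such that for no $i\in\{1,\dots,I\}$ does a nonzero $(x,v)\in\Z^2$ satisfy
$$
v\equiv Zx \pmod{Q^i},\qquad |x|\le\omega_iQ^{-2},\qquad |v|\le Q^{i-2}/\omega_i.
$$
\end{lem}

\begin{proof}
Words $e_0\dots e_{l-1}$ correspond injectively to residues of $Z$ mod $Q^l$.
For $j\ge0$ and $i=l+j+1\le I$, call a word of length $l\ge 1$ \emph{$j$-bad} if there are integers $x$, $v$ with $11\nmid x$ and
$$
v\equiv Zx\pmod{Q^l},\qquad |x|\le\omega_iQ^{-2-j},\qquad |v|\le Q^{i-2-j}/\omega_i.
$$
A solution as in the statement has $0<|x|\le Q^{i-2}$.
Divide it by the largest power of $11$ dividing $x$, and suppose that this power lies in $[Q^j,Q^{j+1})$.
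We see that the prefix of length $i-j-1$ is $j$-bad.
So we need a word of length $I$ with no bad prefix.

For a $j$-bad word, $v\ne0$ since $11\nmid Zx$.
As $|xv|\le Q^{l-j-3}$, we get $l\ge j+3$.
Suppose that two $j$-bad words of length $l$ share their first $l-j-2$ letters.
Then $xv'-x'v$ is divisible by $Q^{l-j-2}$ and has absolute value at most $2Q^{l-j-3}$.
It therefore vanishes, so $Z\equiv Z'$ mod $Q^l$, and the words coincide.

Let $a_l$ count the words of length $l$ with no bad prefix, so that $a_0=1$.
We have shown that $a_l\ge3a_{l-1}-(a_{l-2}+a_{l-3}+\dots+a_0)$.
By induction, $a_l\ge2a_{l-1}$, and so $a_I>0$.
\end{proof}

\section{Dynamics: construction of the map}

\subsection{Chord diagrams}
The curve $\alpha$ bounds a \emph{top} disk containing $p_4$, $p_5$ and a \emph{bottom} disk containing $p_1$, $p_2$, $p_3$.
It cuts $I_\beta$ and $I_\gamma$ into four \emph{rays}.

Take another sphere with $d$ points on its equator, labeled by $\Z/d$.
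The arcs between consecutive points are \emph{gaps}.
Draw disjoint chords with ends in $\Z/d$ in the top and bottom hemispheres.
They divide the hemispheres into \emph{regions}.
A \emph{chord diagram} consists of these chords, a point $x\in\Z/d$, and a distinguished bottom region.
We require that $x$ and all ends of chords be pairwise distinct, and that $\{0,1\}$ be a top chord.

A diagram defines a cover $h$ of degree $d$, under which the equator covers $\alpha$.
We describe the lifts of the rays.
\begin{itemize}
\item The rays to $p_4$ and $p_3$ lift to arcs starting at the points of $\Z/d$.
Two of them land together exactly when they form a chord.
\item The rays to $p_5$ lift to arcs starting in the gaps.
All those in one top region land together.
\item Consider the graph whose vertices are the regions and whose edges are the gaps.
It is connected, since the chords are disjoint arcs in the sphere.
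Choose a maximal subtree of it.
In each bottom region, the lifts of the ray to $p_1$ that start in gaps of this subtree land together, and all others land separately.
\end{itemize}
Cutting the top or the bottom disk along its rays leaves a disk with at most one marked point.
Hence these data define a branched covering, with one preimage of $p_2$ in each remaining component of the bottom hemisphere.
By construction, $h^{-1}(I_\gamma)$ is a tree.

In the source, mark as $p_4$, $p_3$ the ends of the two arcs starting at $x$.
Mark as $p_5$, $p_1$ the ends of the two arcs starting in the gap $(0,1)$.
Mark as $p_2$ a preimage of $p_2$ in the distinguished region.
Identify the source with $\S^2$ so that the equator and these two pairs of arcs become $\alpha$, $I_\beta$ and $I_\gamma$.
Note that $p_3$, $p_4$, $p_5$ are not critical points.

\begin{lem}
\label{l:chord}
The cover $h$ has the following properties.
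\begin{enumerate}
\item We have $ht_\alpha=t_\alpha^dh$, $ht_\gamma=t_\gamma^dh$, $h^*\gamma=\gamma/d$, and $h^*\beta=\beta$.
\item If the distinguished region meets the gap $(0,1)$, then $h^*\eta$ is a multiple of $\eta$.
Otherwise $h^*\eta=0$.
\item There is an integer $\rho$, not divisible by $d$, such that the type of $t_\gamma^{-\rho}h$ is a power of $t_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
The preimages of $\alpha$ and $\gamma$ are connected and isotopic to $\alpha$ and $\gamma$.
The preimage of $I_\beta$ is a union of disjoint arcs, and the only one with marked points is $I_\beta$.
This proves (1).
The preimage of $\Delta$ has one component in each bottom region, which proves (2).

Lift the arc $t_\gamma^\rho(I_\alpha)$ starting from $p_4$.
The lift enters the disk bounded by $h^{-1}(\gamma)$ once.
As $\rho$ runs over $\Z/d$, its last part runs over all $d$ lifts of the segment from $\gamma$ to $p_5$.
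So for some $\rho$ the lift ends at the marked point $p_5$.
This does not happen for $\rho\equiv0$, when the lift ends in the top region of $x$.

The lift meets $\gamma$ once and meets $I_\beta$ only at $p_4$.
Since $\beta$, $\gamma$ and the puncture $p_2$ bound a pair of pants, the lift is the image of $I_\alpha$ under powers of $t_\beta$ and $t_\gamma$.
Changing $\rho$ by a multiple of $d$, we arrange that it is $t_\beta^e(I_\alpha)$ for some $e$.
Then $t_\gamma^{-\rho}ht_\beta^e$ maps the arc $I_\alpha\cup I_\beta$ homeomorphically onto itself and has no critical points on it.
Since $Y$ is a regular neighborhood of this arc, that map has type $\mathrm{id}$.
\end{proof}

\subsection{Three diagrams}
Choose the direction of the labeling so that $t_\alpha^{-m}h$ is obtained by regluing the hemispheres, with the bottom point $i$ attached to the top point $i+m$.
This \emph{shift by $m$} lets us read off $h^*(t_\alpha^m\beta)$.
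An arc in the preimage of $I_\beta$ with at most one marked point contributes nothing.
A circle formed by a top and a bottom chord contributes two curves of degree one parallel to it.

We use three covers $h_1$, $h_2$, $h_3$, and write $\rho_i$ for the integers given by Lemma \ref{l:chord}.

\emph{The cover $h_1$.}
Take $d=11$, $x=2$, and no chords except the top chord $\{0,1\}$.
After a nonzero shift, $p_3$ and $p_4$ lie on different arcs, and there are no circles.
Thus $h_1^*(t_\alpha^m\beta)=0$ if $11\nmid m$.

\emph{The cover $h_3$.}
Take $d=11$, $x=2$, top chords $\{0,1\}$ and $\{5,9\}$, and the bottom chord $\{-1,3\}$.
Distinguish the region meeting the gap $(0,1)$.
The shift by $6$ creates one circle.
Its top chord has $p_4$, $p_5$ on one side, and its bottom chord has $p_1$, $p_2$, $p_3$ on the opposite side.
So the circle is isotopic to $\alpha$.
The other components are arcs of degree at most two with at most one marked point.

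Choose $k\in\{1,\dots,10\}$ so that $\theta=2k$ satisfies $-\theta\rho_3\equiv6\pmod{11}$, and set $\tilde h_3=t_\alpha^{\theta\rho_3}h_3$.
Then
\begin{equation}
\label{e:h3}
t_\beta^2\tilde h_3=\tilde h_3t_\alpha^4,\qquad
\tilde h_3^*(t_\alpha^{\theta\rho_3+11j}\beta)=t_\alpha^j\beta\quad(j\in\Z).
\end{equation}
The second equality follows from Lemma \ref{l:chord}(1).

\emph{The cover $h_2$.}
Take $d=121$, $x=60$, and bottom chords $b_i=\{60-4i,60+4i\}$ for $1\le i\le k+2$.
The top chords are $\{0,1\}$, $b_1+1$, and $b_i+2$ for $2\le i\le k+2$.
Distinguish the region between $b_{k+1}$ and $b_{k+2}$, so that $h_2^*\eta=0$.

The shift by $1$ closes up $b_1$ only, and the shift by $2$ closes up $b_2,\dots,b_{k+2}$ only.
In both cases, $p_3$ and $p_4$ lie on different arcs.
Each circle consists of two chords that separate the marked rays in their hemispheres.
Up to a power of $t_\alpha$, it is therefore $\beta$ if $i\le k+1$, and $\gamma$ if $i=k+2$.
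Disjoint circles involve the same power of $t_\alpha$, and we can remove it by changing the shift by a multiple of $121$.
So there are $m_1'\equiv1$ and $m_2'\equiv2$ mod $121$ with
$$
h_2^*(t_\alpha^{m_1'}\beta)=2\beta,\qquad h_2^*(t_\alpha^{m_2'}\beta)=2k\beta+2\gamma.
$$

From now on, set
$$
h=h_1h_2h_3,\qquad m_i=11m_i',\qquad \rho'=\rho_1+11\rho_2,\qquad \rho=\rho'+11^3\rho_3.
$$
The cover $h$ has degree $11^4$, and neither $\rho$ nor $\rho'$ is divisible by $11$.
The computations above give
\begin{equation}
\label{e:h}
\begin{gathered}
h^*\eta=0,\qquad h^*(t_\alpha^{-\theta\rho}\beta)=0,\qquad h^*\beta=\beta,\\
h^*(t_\alpha^{m_1}\beta)=2\beta,\qquad h^*(t_\alpha^{m_2}\beta)=2k\beta+\tfrac2{11}\gamma.
\end{gathered}
\end{equation}
Moreover, $t_\gamma^{-\rho}h$ is the composition of the three covers $t_\gamma^{-\rho_i}h_i$, so it has type $t_\beta^e$ for some $e$.
Likewise, $\chi=t_\gamma^{-\rho'}h_1h_2$ has type $t_\beta^{e'}$ for some $e'$.

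\subsection{The rational map}
Let $a\ge1000$ be a large odd integer.
Set
$$
\lambda=11^a,\qquad\Lambda=11^4\lambda,\qquad D=\diag(\lambda^2,\lambda).
$$
Regard the sphere as a pillow with corners $p_1,p_3,p_4,p_5$, with $p_2$ on its bottom side, and let $L_1(x,y)=(x,\lambda y)$.
Regard it next as a pillow with corners $p_2,p_3,p_4,p_5$, with $p_1$ on its left side, and let $L_2(x,y)=(\lambda^2x,y)$.
The cover $L=L_1L_2$ has type $D$, and all five marked points are critical values of it.

Under $L_1$, the twist $t_\alpha$ lifts to $t_\alpha^\lambda$, and $t_\gamma^\lambda$ lifts to $t_\gamma$.
Under $L_2$, the twist $t_\alpha^{\lambda^2}$ lifts to $t_\alpha$.
Also $t_\gamma$ lifts to $t_\gamma$ under $L_2$.
Indeed, the disk about $I_\gamma$ contains only one critical value of $L_2$, and its preimage consists of one marked disk of degree one and of unmarked disks.
Hence $Lt_\alpha=t_\alpha^\lambda L$ and $Lt_\gamma=t_\gamma^\lambda L$.

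Define
$$
f=t_\alpha^{\theta\rho}\,h\,L.
$$
This is a Thurston map with $P(f)=P$.

\begin{prop}
\label{p:rat}
If $a$ is large enough, then $f$ is Thurston equivalent to a rational map.
\end{prop}

\begin{proof}
Let $\sigma_\phi$ be the Thurston pullback map of a cover $\phi$ on the Teichm\"uller space of $(\S^2,P)$.
By \cite[Proposition 2.3]{DH}, we need a fixed point of $\sigma_f$.
We use a theorem of Selinger \cite{Sel}: the map $\sigma_\phi$ extends continuously to the augmented Teichm\"uller space, and sends the stratum of a multicurve to the stratum of its essential preimage.

The stratum of $\{\beta,\eta\}$ is a single point $\zeta$.
For $\hat h=t_\alpha^{\theta\rho}h$, we have $\hat h^*\beta=\hat h^*\eta=0$ by (\ref{e:h}).
So $\sigma_{\hat h}(\zeta)$ lies in the Teichm\"uller space itself.
Fix a closed coordinate ball $U$ centered at this point.
It does not depend on $\lambda$.

The map $L$ divides each face of the pillow into $\lambda^2\times\lambda$ cells.
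Each cell maps onto a face in one of finitely many ways, which we may take to be quasiconformal on unit squares.
So $\sigma_L(U)$ lies within a distance independent of $\lambda$ from the flat pillow of size $\lambda^2\times\lambda$, with $p_1$ and $p_2$ in a corner cell.
On this pillow, $\beta$ and $\eta$ are core curves of annuli with moduli of order $\lambda$ and $\log\lambda$.

Thus $\sigma_L(U)$ tends to $\zeta$ as $\lambda\to\infty$, and $\sigma_{\hat h}\sigma_L(U)\subset U$ for large $\lambda$.
By Brouwer's theorem, $\sigma_{\hat h}\sigma_L$ has a fixed point.
Its image under $\sigma_L$ is fixed by $\sigma_f=\sigma_L\sigma_{\hat h}$.
\end{proof}

\section{The ivy iteration: proof of Theorem B}
Constants implied by $O(\cdot)$ will depend only on $h_1$, $h_2$, $h_3$.
We first fix a sufficiently large $a$, and later an integer $K$ that is large in terms of $a$.
The map $F$ will be a rational map equivalent to $f^K$.

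\subsection{Elementary moves}
Define integers $S_i$ by $S_0=\rho'$ and $S_i=\rho+\Lambda S_{i-1}$.
Thus
\begin{equation}
\label{e:S}
S_i=\xi\Lambda^i-\frac\rho{\Lambda-1},\qquad\text{where}\quad \xi=\rho'+\frac\rho{\Lambda-1}\ne0.
\end{equation}
Set
$$
g_i=t_\alpha^{\theta S_i}t_\gamma^{S_i},\qquad
M_n=\lfloor11\lambda S_n/2\rfloor,\qquad
\Rc_n=t_\alpha^{\theta S_{n+1}+m_2}\Sc(t_\beta^{M_n}).
$$
Our orbit will pass through a sequence of the sets $\Rc_n$.

\begin{lem}
\label{l:moves}
The following statements hold for integers $M$, $M'$, $N$, $R$.
\begin{enumerate}
\item If $\epsilon\in\{0,1\}$ and $|M'-2^\epsilon\lambda M|\le\lambda^{3/2}$, then
$$
t_\alpha^{\theta\rho+\epsilon m_1+\Lambda N}\Sc(t_\beta^M)\to_ft_\alpha^N\Sc(t_\beta^{M'}).
$$
\item If $|M'-11k\lambda^2S_n|\le\lambda^{3/2}$, then $\Rc_n\to_fg_n\Sc(t_\beta^{M'})$.
\item For $i\ge1$, the cover $g_i^{-1}fg_{i-1}$ has type $t_\beta^eD$.
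\item Let $0\le j<44$, $q=-2(\theta\rho_3+11j)$, and
$W_R=\left(\begin{smallmatrix}q&-1-2Rq\\1&-2R\end{smallmatrix}\right)$.
If $M$ is even, $2M+j=\lambda N$, and $|M'-\lambda R|\le\lambda^{3/2}$, then
$$
g_0\Sc(t_\beta^{M+e'}W_R)\to_ft_\alpha^N\Sc(t_\beta^{M'}).
$$
\end{enumerate}
\end{lem}

\begin{proof}
We have $t_\beta^{-M'}D^{-1}t_\beta^M=t_\beta^{\lambda M-M'}D^{-1}$.
This matrix has norm $O(\lambda^{-1/2})$ if $|M'-\lambda M|\le\lambda^{3/2}$.
For such $M'$, a finite set $\Tc$ independent of $\lambda$, and large $\lambda$, Lemma \ref{l:mesh} gives
\begin{equation}
\label{e:L}
t_\alpha^{\lambda N}t_\gamma^{\lambda S}t_\beta^Mt_\eta^i\,\Tc\to_Lt_\alpha^Nt_\gamma^S\Sc(t_\beta^{M'})
\end{equation}
for all integers $N$, $S$, $i$.
We will also use the identity
\begin{equation}
\label{e:digit}
t_\alpha^{-(\theta\rho+m+\Lambda N)}f\,t_\alpha^N=(t_\alpha^{-m}h)L.
\end{equation}

(1) By (\ref{e:h}), the cover $t_\alpha^{-\epsilon m_1}h$ pulls $M\beta+i\eta$ back to $2^\epsilon M\beta$.
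Apply (\ref{e:digit}), then Lemma \ref{l:twist}, then (\ref{e:L}).

(2) Here (\ref{e:digit}) applies with $m=m_2$ and $N=\theta S_n$.
The cover $t_\alpha^{-m_2}h$ pulls $M_n\beta+i\eta$ back to $11k\lambda S_n\beta+\lambda S_n\gamma$, up to an error $O(1)$.
Apply Lemma \ref{l:twist} and (\ref{e:L}) again.

(3) By (\ref{e:digit}) and the relation $t_\gamma^\Lambda hL=hLt_\gamma$, we have $g_i^{-1}fg_{i-1}=(t_\gamma^{-\rho}h)L$.

(4) We have $g_0^{-1}f=t_\gamma^{-\rho'}t_\alpha^{11^3\theta\rho_3}hL=\chi\tilde h_3L$.
The $\chi$-preimage of a tree in $\Sc(t_\beta^{M+e'}W_R)$ is connected and crosses $\eta$ once, so its part in $\Delta$ is connected.
Outside $\Delta$, it is given by the type $t_\beta^{e'}$ of $\chi$.
Hence it contains a tree in $\Sc(t_\beta^MW_R)$.

The curve $\beta'=t_\alpha^{\theta\rho_3+11j}\beta$ has direction $(q,1)$, and $W_R=t_{\beta'}^RW_0$.
Under $\tilde h_3$, by (\ref{e:h3}), the twist $t_\beta^M$ lifts to $t_\alpha^{2M}$ and the curve $\beta'$ pulls back to $t_\alpha^j\beta$.
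The curve $\eta$ pulls back to a multiple of itself.
By Lemma \ref{l:twist}, the next preimage therefore contains a tree in $t_\alpha^{2M+j}t_\beta^Rt_\eta^i\Tc$, for some $i$ and a finite set $\Tc$ independent of $\lambda$.
Now apply (\ref{e:L}).
\end{proof}

\subsection{One cycle}
Since $a$ is prime to $a+4$, the set
$$
\Nc=\{n\ge1: a+4\text{ divides }a(n+1)+1\}
$$
is an infinite arithmetic progression.
We measure time in pullbacks under $f$, so that one pullback under $f^K$ takes time $K$.

\begin{prop}
\label{p:cycle}
There is $K$ with the following property.
Let $n,n'\in\Nc$ be large, with $n\le n'\le1.1n$.
Then there is a chain of relations $\to_f$ and $\to_{f^K}$ from $\Rc_n$ to $\Rc_{n'}$.
Its duration depends only on $n$ and $n'$.
All the relations $\to_{f^K}$ in it can be made to start at times in any prescribed residue class mod $K$.
\end{prop}

\begin{proof}
The chain consists of move (2) of Lemma \ref{l:moves}, then $n$ affine steps provided by (3), then move (4), and finally several moves (1).
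We index the affine steps by the number $i$ of steps that remain, so $i$ decreases from $n$ to $0$.

\smallskip
\emph{Step 1: parameters.}
Define $u$ by $\Lambda^u=11\lambda^{n+1}$.
It is an integer since $n\in\Nc$, and $0.996n\le u\le n+1$.
Set $\nu=n+u-n'-1$, so that $0.896n-1\le\nu\le u-1$.

Choose $s\in[n/4,n/4+K)$ and $s'\in[3s,3s+K)$, congruent mod $K$, so that the indices $s$ and $s'$ are reached at times in the prescribed class.
For large $n$, we have $s'<\nu\le n$.

Define $c_n=0$ and $c_{i-1}=\lambda(c_i-e)$, and set $\hat g_i=g_it_\beta^{c_i}$.
Then $c_0=O(\lambda^n)$ is divisible by $11$.
Since $Dt_\beta^{\lambda c}=t_\beta^cD$, Lemma \ref{l:moves}(3) shows that $\hat g_i^{-1}f\hat g_{i-1}$ has type $D$.

\smallskip
\emph{Step 2: the digits.}
We look for an integer
\begin{equation}
\label{e:N}
N=\theta S_{n+u}+m_1\sum_{i<\nu}\epsilon_i\Lambda^i+m_2\Lambda^\nu,\qquad\epsilon_i\in\{0,1\}.
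\end{equation}
Let $Q=\Lambda^3$, and let $I$ be the largest integer with $Q^I\le\lambda^{s'}$.
We allow each of the first $I$ triples of digits $\epsilon_i$ to be $000$, $110$ or $011$, and set all other digits to zero.
As $\Lambda\equiv-1\pmod4$, the class of $N$ mod $4$ is the same for all these choices.

Fix $j\in[0,44)$ with $j\equiv\lambda N\pmod4$ and $j\equiv2e'\pmod{11}$.
Let $q$ be as in Lemma \ref{l:moves}(4); it is prime to $11$.
Set
$$
M=(\lambda N-j)/2,\qquad\hat M=M+e'-c_0,\qquad Z=1+2q\hat M.
$$
Then $M$ is even and $11\mid\hat M$, so $Z$ is prime to $11q$.

The three choices for the $l$-th triple, $0\le l<I$, add to $Z$ the product of $Q^l$ with
$$
0,\qquad q\lambda m_1(1+\Lambda),\qquad q\lambda m_1\Lambda(1+\Lambda).
$$
These are multiples of $11$.
They are distinct mod $Q$, because $q\lambda m_1$ has $11$-adic valuation $a+1$.
Put
$$
\kappa=\frac s{s'-s}\le\frac12,\qquad
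\omega(t)=\max\bigl(1,\min(t,(\lambda^{s'}/t)^\kappa)\bigr)\quad(t\ge1).
$$
Choose the digits by Lemma \ref{l:count}, with $\omega_l=\omega(Q^l)$.

\smallskip
\emph{Step 3: the end of the chain.}
Define backwards
$$
M^{(\nu)}=M_{n'},\qquad
M^{(i)}=\lfloor M^{(i+1)}/(2^{\epsilon_i}\lambda)\rfloor,\qquad
R=\lfloor M^{(0)}/\lambda\rfloor.
$$
Set $A_0=t_\beta^{\hat M}W_R$.
Move (4) gives $\hat g_0\Sc(A_0)\to_ft_\alpha^N\Sc(t_\beta^{M^{(0)}})$.
Then $\nu$ moves (1) remove the digits $\epsilon_0,\dots,\epsilon_{\nu-1}$ from (\ref{e:N}).
They leave the exponent $\theta S_{n+u-\nu}+m_2=\theta S_{n'+1}+m_2$, so they lead to $\Rc_{n'}$.

Since $\Lambda\le\lambda^{1.004}$, for large $n$ we have
\begin{equation}
\label{e:R}
|R|\le O(\Lambda^{n'}\lambda^{-\nu})+2=O(\lambda^{0.21n+1}),\qquad\text{so}\quad|R|\le\lambda^s.
\end{equation}

\smallskip
\emph{Step 4: the beginning of the chain.}
By (\ref{e:S}), (\ref{e:N}) and $\nu\le u-1$,
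$$
\frac{\hat M}{\lambda^n}=k\xi\lambda^{1-n}\Lambda^{n+u}+O(\lambda^{1-n}\Lambda^{u-1})+O(1)=11k\lambda^2S_n+O(\lambda).
$$
Here we used $\lambda^{1-n}\Lambda^u=11\lambda^2$.
Move (2) therefore gives $\Rc_n\to_f\hat g_n\Sc(A_n)$, where $A_n=t_\beta^{\lfloor\hat M/\lambda^n\rfloor}$.

\smallskip
\emph{Step 5: the affine steps.}
It remains to pass from $\hat g_n\Sc(A_n)$ to $\hat g_0\Sc(A_0)$.
Matrices $A_i\in SL_2(\Z)$ correspond to positively oriented bases $B_i=\diag(\lambda^{-i},1)A_i$ of the lattice $\Omega_i=\lambda^{-i}\Z\times\Z$.
We have $A_{i-r}^{-1}D^{-r}A_i=\lambda^{-r}B_{i-r}^{-1}B_i$.
Let $\eps$ be given by Lemma \ref{l:mesh} for $\Tc_0$.
Then $\hat g_i\Sc(A_i)\to_{f^r}\hat g_{i-r}\Sc(A_{i-r})$ provided that
\begin{equation}
\label{e:jump}
\|B_{i-r}^{-1}B_i\|\le\eps\lambda^r.
\end{equation}
We choose the bases separately in three ranges.
For $i\ge s$, we compare them with the frames
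$$
\Phi_i=\begin{pmatrix}1&0\\Z/q&1\end{pmatrix}
\diag\bigl(\lambda^{-i}\omega(\lambda^i),\,1/\omega(\lambda^i)\bigr).
$$

For $n\ge i\ge s'$, take $A_i=t_\beta^{\lfloor\hat M/\lambda^i\rfloor}$.
In this range $\omega(\lambda^i)=1$, and $Z/q=2\hat M+1/q$.
So $\Phi_i^{-1}B_i$ is unipotent with entries $O(1)$.
Hence $\|B_{i-1}^{-1}B_i\|=O(1)$ for $i>s'$, and (\ref{e:jump}) holds with $r=1$.

For $s\ge i\ge0$, let $b=(q,Z)$ and $b'$ be the columns of $A_0$.
The vector $b$ is primitive in $\Omega_i$, since $Z$ is prime to $11q$.
Thus $\Omega_i$ has a basis $B_i=(b,\lambda^{-i}b'+y_ib)$ with $0\le y_i<1$ and $y_0=0$.
Again $\|B_{i-1}^{-1}B_i\|=O(1)$ for $0<i\le s$, and (\ref{e:jump}) holds with $r=1$.
Moreover, $\omega(\lambda^s)=\lambda^s$, so
$$
\Phi_s^{-1}B_s=\begin{pmatrix}q&y_sq-\lambda^{-s}(1+2Rq)\\0&1/q\end{pmatrix}.
$$
This matrix and its inverse are $O(1)$ by (\ref{e:R}).

For $s<i<s'$, we use only the indices $i\equiv s\pmod K$.
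A nonzero vector $(x\lambda^{-i},y)\in\Omega_i$ is mapped by $\Phi_i^{-1}$ to
$$
\left(\frac x{\omega(\lambda^i)},\ -\frac{\omega(\lambda^i)\,v}{q\lambda^i}\right),
\qquad\text{where}\quad v=Zx-q\lambda^iy.
$$
Choose $l$ with $Q^l\le\lambda^i<Q^{l+1}$.
Then $1\le l\le I$ and $v\equiv Zx\pmod{Q^l}$.
Also, $\omega(\lambda^i)/\omega_l$ lies between $Q^{-1}$ and $Q$.
By the choice of digits in Step 2, the displayed vector has length at least $Q^{-4}/|q|$.

The lattice $\Phi_i^{-1}\Omega_i$ has covolume one.
Taking a reduced basis of it, we obtain $B_i$ with $\|(\Phi_i^{-1}B_i)^{\pm1}\|\le C$, where $C$ depends on $\lambda$ but not on $K$ or $n$.
We may assume that this bound also holds for the bases $B_s$ and $B_{s'}$ chosen above.
For $s+K\le i\le s'$, we have $\Phi_{i-K}^{-1}\Phi_i=\diag(\lambda^{-K-\kappa K},\lambda^{\kappa K})$.
Therefore
$$
\|B_{i-K}^{-1}B_i\|\le C^2\lambda^{K/2}.
$$
If $K$ is chosen so that $C^2\le\eps\lambda^{K/2}$, then (\ref{e:jump}) holds with $r=K$.
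This completes the chain, whose duration is $n+\nu+2$.
\end{proof}

\subsection{End of the proof}
By Proposition \ref{p:rat}, the map $f^K$ is Thurston equivalent to a rational map $F$ with five post-critical points.
We identify $\ivy(F)$ with $\ivy(f^K)$.

In a tree from $\Rc_n$, the path from $p_3$ to $p_4$ is isotopic to $t_\alpha^{\theta S_{n+1}+m_2}(I_\beta)$.
By (\ref{e:S}), the sets $\Rc_n$ are therefore pairwise disjoint.

Take a strictly increasing sequence of large numbers $n_i\in\Nc$ with $n_{i+1}\le1.1n_i$.
Starting with a tree in $\Rc_{n_0}$ at time $0$, follow the chains of Proposition \ref{p:cycle}, beginning all pullbacks under $f^K$ at times divisible by $K$.
The trees at times divisible by $K$ form a directed path in $\ivy(F)$.
For each $i$, some tree of $\Rc_{n_i}$ lies in the $f^r$-preimage of a tree on this path, with $r<K$.
Finitely many objects have only finitely many such pullbacks, so the path visits infinitely many objects.
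K\"onig's lemma now gives an infinite path without repetitions, which proves (1).

To prove (2), fix a large $n\in\Nc$ and take $n_i=n$ for all $i$.
In move (2) of Lemma \ref{l:moves}, the new tree is chosen in the $L$-preimage of a tree from a finite set that depends only on $n$.
This move recurs at bounded intervals, so the path visits finitely many objects.
From some time on, all objects on it are periodic.
Hence some tree of $\Rc_n$ lies in the $f^r$-preimage of a periodic object, with $r<K$.
This holds for infinitely many $n$, so there are infinitely many periodic objects.
\qed

\subsection{Remaining questions}
Theorem B leaves the following questions open.
\begin{itemize}
\item Does $\ivy(f)$ have a finite attractor for every quadratic non-Latt\`es post-critically finite rational map $f$?
\item Does it have one whenever $f$ is hyperbolic?
In our example, three post-critical points are repelling fixed points.
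\item Can the choices made in Proposition \ref{p:cycle} be forced by the pullbacks of a single curve?
That would disprove Pilgrim's conjecture.
\end{itemize}

\end{document}
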